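\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\let\p\partial

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem-main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Weighted curvature and the observer moduli space]{Weighted curvature and the observer moduli space of Ricci positive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik, Walsh and Wraith stated that the observer moduli space of Ricci positive metrics on $S^n$ has elements of infinite order in $\pi_{4k}$ when $n$ is odd and large compared with $k$. We give a short proof which needs no gluing or smoothing theorem for metrics. We write down a fibrewise metric on a Hatcher disc bundle for which the boundary is convex and $\Ric+\Hess\varphi>0$ for an explicit function $\varphi$. The Gauss equation then shows that a level hypersurface in the product of this bundle with a large Euclidean space is fibrewise Ricci positive. Higher torsion detects the resulting sphere bundle.
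\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Botvinnik, Hanke, Schick and Walsh \cite{BHSW} found non-trivial rational homotopy groups in the observer moduli space of positive scalar curvature metrics on a sphere. They did so by placing fibrewise metrics on Hatcher's exotic sphere bundles, which realize classes discovered by Farrell and Hsiang \cite{FH}; see \cite{Go,Ig}. The corresponding statement for Ricci curvature is the main theorem of Botvinnik, Walsh and Wraith \cite{BWW}. In it, $\M_{x_0}^{\Ric>0}(S^n)$ is the observer moduli space recalled below, and $ds_n^2$ is the unit round metric.

\begin{theorem-main}
Given $m\in\mathbb N$, there is an integer $N(m)$ such that
\[
\pi_{4k}\bigl(\M_{x_0}^{\Ric>0}(S^n),[ds_n^2]\bigr)\otimes\Q\neq0
\]
whenever $1\le k\le m$ and $n>N(m)$ is odd.
\end{theorem-main}

The argument in \cite{BWW} rests on a family version of Perelman's gluing theorem \cite{Pe} and on a computation of the normal curvatures of an ellipsoid. Reiser and Wraith \cite{RW} follow the same plan with a different smoothing procedure. They also treat intermediate Ricci curvatures and state an explicit range of dimensions, neither of which we attempt.

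Our proof takes advantage of the freedom to choose $n$ large. This reduces the problem to finding, on a disc bundle of fixed dimension, metrics with convex boundary and positive Bakry--\'Emery tensor $\Ric+\Hess\varphi$ \cite{BE}. A large convex weight $\varphi$ absorbs the curvature created by an arbitrary attaching map, so that curvature never has to be computed. The only curvature calculations are two applications of the Gauss equation.

Several ideas come from earlier work. Lott \cite{Lo} showed that positive weighted Ricci curvature on a closed manifold gives positive Ricci curvature on its product with a large sphere. Theorem \ref{thm:thick} is a variant for manifolds with boundary. Reiser and Tripaldi \cite{RT} proved surgery theorems for positive weighted Ricci curvature. Li \cite{Li} used an expanding cylinder with a large convex weight, and a cap on which the weight has arbitrary boundary slope, to treat homotopy spheres. These two constructions are the closest precedents for Lemmas \ref{lem:collar} and \ref{lem:cap}. We use none of these results. In particular, we need no condition on the weighted mean curvature of the boundary, and our pieces agree exactly where they overlap.

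\begin{rem}
There is a further reason to want an independent proof. In Section 4.5 of the December 2017 arXiv version of \cite{BWW}, every fibre of the disc bundle receives a copy of one fixed metric, and the clutching maps are rotations. A disc bundle obtained in this way is linear, and we have not been able to identify it with Hatcher's bundle. The metrics below vary from fibre to fibre with the attaching map.
\end{rem}

\subsection{The observer moduli space and fibre metrics}
Let $\Diff_{x_0}(S^n)$ be the group of diffeomorphisms fixing a point $x_0$ and acting as the identity on $T_{x_0}S^n$. It acts freely on the space $\Riem(S^n)$ of Riemannian metrics, and the projection to the quotient $\M_{x_0}(S^n)$ is a principal bundle \cite{Eb,BHSW}. The subspace $\M_{x_0}^{\Ric>0}(S^n)$ consists of the classes of Ricci positive metrics. Fix a frame at $x_0$ which is orthonormal for $ds_n^2$. A point of $\M_{x_0}(S^n)$ is then an isometry class of Riemannian $n$-spheres with a chosen tangent frame at one point.

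Throughout, $k\ge1$ is fixed, $B=S^{4k}$, and $b_0\in B$ is a base point. All bundles are smooth bundles over $B$. Products, boundaries, metrics, gradients and curvatures are taken fibrewise. An \emph{observer} for a bundle is a section together with a framing of the vertical tangent bundle along it. An \emph{ovaloid} is a closed connected hypersurface of Euclidean space with positive definite second fundamental form.

\begin{lemma}\label{lem:reduction}
Let $E\to B$ be a bundle with $n$-dimensional fibres, $n\ge2$, which has an observer and a fibrewise Ricci positive metric. Suppose that the fibre over $b_0$ is isometric to an ovaloid, and that no pull-back of $E$ along a map $B\to B$ of non-zero degree is trivial. Then $\pi_{4k}(\M_{x_0}^{\Ric>0}(S^n),[ds_n^2])$ contains an element of infinite order.
\end{lemma}

\begin{proof}
Make the framing orthonormal by the Gram--Schmidt process. The fibres are diffeomorphic to $S^n$, so with their metrics and frames they define a map $F:B\to\M_{x_0}^{\Ric>0}(S^n)$. The bundle $E$ is associated to the pull-back of $\Riem(S^n)\to\M_{x_0}(S^n)$ along $F$. Hence $F$ has infinite order in the homotopy group based at $F(b_0)$.

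Linear interpolation of support functions deforms any ovaloid to the unit sphere through ovaloids, and these have positive curvature. Carry an orthonormal frame along this deformation. Since $O(n+1)$ is transitive on the orthonormal frames of the unit sphere, we obtain a path in $\M_{x_0}^{\Ric>0}(S^n)$ from $F(b_0)$ to $[ds_n^2]$.
\end{proof}

\subsection{The work of Igusa}
To show that a bundle is non-trivial we use higher Franz--Reidemeister torsion. For a real vector bundle $V$ over $B$, write $\ch V\in H^{4k}(B;\R)$ for the degree $4k$ part of the Chern character of $V\otimes\mathbb C$. Write $S(V)$ and $D(V)$ for its unit sphere and disc bundles.

\begin{theorem}[Igusa \cite{Ig}]\label{thm:igusa}
To each bundle $E\to B$ with closed orientable fibres one can assign a class $\tau(E)\in H^{4k}(B;\R)$ with the following properties.
\begin{enumerate}
\item[(a)] It is natural under pull-back, and it vanishes for trivial bundles.
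\item[(b)] If $E$ is the union of two bundles $E_1,E_2$ along their common boundary, then $2\tau(E)=\tau(DE_1)+\tau(DE_2)$, where $DE_i$ is the double of $E_i$.
\item[(c)] If the fibre dimension of $E$ and the rank of $V$ are odd, then $\tau(E\times S(V))=2\tau(E)$.
\item[(d)] If $V$ has even rank, then $\tau(S(V))=c_k\ch V$, where $c_k\ne0$ depends only on $k$.
\end{enumerate}
\end{theorem}

Here (b) is Igusa's additivity axiom. Property (c) is his transfer axiom, combined with the vanishing of the real transfer for closed odd-dimensional fibres. Property (d) is his computation for linear sphere bundles. His unipotence hypothesis is automatic because $B$ is simply connected.

Section \ref{sec:thick} converts weighted curvature into Ricci curvature. Section \ref{sec:hatcher} describes the bundles, and Section \ref{sec:metric} constructs the metrics and proves the Main Theorem.

\section{Weighted curvature and a thickening theorem}\label{sec:thick}

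\subsection{Admissible bundles}
For a metric $g$ and a smooth function $\varphi$, called the weight, put $\Ric_\varphi=\Ric+\Hess\varphi$. A pair $(g,\varphi)$ on a compact manifold with boundary is \emph{admissible} if $\Ric_\varphi>0$ and the boundary is convex, meaning $\II\ge0$ for the outward normal. An \emph{admissible bundle} is a bundle with a smoothly varying admissible pair on its fibres. We call a function convex if its Hessian is non-negative.

Let $\Sigma$ be a regular level set of a function $\Phi$. Put $W=|\nabla\Phi|$ and $\nu=\nabla\Phi/W$. The second fundamental form of $\Sigma$ is $\II=W^{-1}\Hess\Phi|_{T\Sigma}$. Denote the shape operator by $A$ and its trace by $H$. For $v\in T\Sigma$ and an ambient function $\varphi$, we have the standard formulas
\begin{align}
\Ric^\Sigma(v,v)&=\Ric(v,v)-R(v,\nu,\nu,v)+H\,\II(v,v)-|Av|^2,\label{eq:gauss}\\
\Hess^\Sigma\varphi(v,v)&=\Hess\varphi(v,v)-(\p_\nu\varphi)\,\II(v,v).\label{eq:hess}
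\end{align}

\subsection{The thickening theorem}

\begin{theorem}\label{thm:thick}
Let $X\to B$ be an admissible bundle whose fibre over $b_0$ is isometric to a Euclidean ball. For every sufficiently large $\ell$, the bundle $\p(X\times D^\ell)$, with corners rounded, has a fibrewise Ricci positive metric whose fibre over $b_0$ is an ovaloid.
\end{theorem}

\begin{proof}
We first make the boundary strictly convex. Choose a function $\lambda$ on $X$ which vanishes over $b_0$ and has positive outward derivative along the boundary of every other fibre. Replacing $g$ by $e^{2\epsilon\lambda}g$ changes $\II$ to $e^{\epsilon\lambda}(\II+\epsilon(\p_\nu\lambda)g)$. For small $\epsilon>0$ we still have $\Ric_\varphi>0$, and now $\II>0$ on every fibre.

Let $\rho$ be the distance to the boundary. On a thin collar $\rho\le\delta$, the form $-\Hess\rho$ is positive definite on $\ker d\rho$, and $\nabla\rho$ lies in its kernel. Let $\chi$ be a smooth function of $\rho$ with $\chi(0)=1$, with $\chi'<0<\chi''$ on $[0,\delta)$, and with $\chi=0$ for $\rho\ge\delta$. Then
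\begin{equation}\label{eq:chi}
\Hess\chi>0\ \text{ where }\chi>0,\qquad \nabla\chi=0\ \text{ and }\ \Hess\chi=0\ \text{ where }\chi=0.
\end{equation}
On the Riemannian product $X\times\R^\ell$, with coordinate $z\in\R^\ell$, set
\[
\Phi=\tfrac12|z|^2+\chi+\frac{\varphi}{\ell},\qquad \Sigma=\{\Phi=\tfrac12\}.
\]
Thus $\Sigma$ is given by $|z|^2=1-2\chi-2\varphi/\ell$. For large $\ell$ the right side is negative on $\p X$ and is at least $1/4$ where $\chi\le1/4$. Where $\chi\ge1/4$, its $\rho$-derivative has a positive lower bound independent of $\ell$. It follows that $\Sigma$ is a smooth bundle isomorphic to $\p(X\times D^\ell)$. It also follows that on $\Sigma$ the function
\[
W=\bigl(|z|^2+|\nabla\chi+\nabla\varphi/\ell|^2\bigr)^{1/2}
\]
lies between two positive constants independent of $\ell$. Over $b_0$ we have $\Hess\varphi=\Ric_\varphi>0$. So $\Phi$ has positive definite Hessian there, and that fibre of $\Sigma$ is an ovaloid.

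We claim that $\Sigma$ is Ricci positive for large $\ell$. Let $v$ be a unit vector tangent to a fibre of $\Sigma$, and let $v'$ and $\nu'$ be the $X$-components of $v$ and $\nu$. Put
\[
P=|dz|^2+\Hess\chi\ge0,\qquad a=P(v,v).
\]
All implied constants below are independent of $\ell$. The operator norm of $P$ is bounded, so $|Pv|^2=O(a)$. Since $\Hess\Phi=P+\ell^{-1}\Hess\varphi$, we obtain
\[
\II(v,v)=\frac{a+\ell^{-1}\Hess\varphi(v',v')}{W},\qquad
H=\frac{\ell+O(1)}{W},\qquad |Av|^2=O(a+\ell^{-2}).
\]
The ambient curvature comes from $X$ alone, so \eqref{eq:gauss} gives
\begin{equation}\label{eq:main}
\Ric^\Sigma(v,v)=\Ric(v',v')+\frac{\Hess\varphi(v',v')+\ell a}{W^2}+O\bigl(a+|\nu'|^2+\ell^{-1}\bigr).
\end{equation}

Suppose that $\Ric^\Sigma(v,v)\le0$ along a sequence of such vectors with $\ell\to\infty$. Every term on the right of \eqref{eq:main} other than $\ell a/W^2$ is bounded, so $a\to0$. In particular, the $z$-component of $v$ tends to zero. By compactness, a subsequence of the vectors $v'$ converges to a unit vector $u$ tangent to a fibre of $X$, and $\Hess\chi(u,u)=0$. By \eqref{eq:chi}, both $\chi$ and $\nabla\chi$ vanish at the foot of $u$. Along the subsequence we therefore have $|z|\to1$, $W\to1$ and $\nu'\to0$. Dropping the non-negative term $\ell a/W^2$ from \eqref{eq:main} and passing to the limit gives $\Ric_\varphi(u,u)\le0$, a contradiction.
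\end{proof}

\section{Hatcher bundles}\label{sec:hatcher}

\subsection{The attaching map}
Hatcher's construction attaches a twisted handle to a trivial bundle with fibre $S^p\times D^{q+1}$; see \cite{Go,Ig}. We give a version with an explicit attaching map. For a Euclidean vector bundle $\eta$, let
\[
\Omega(\eta)=\{(u_0,u_1)\in S(\R\oplus\eta): u_0\ge-3/4\}.
\]
Stereographic projection from the south pole $(-1,0)$ identifies this with a disc bundle in $\eta$.

\begin{lemma}\label{lem:attach}
Let $p=4k+1$. For some $q$ there are Euclidean vector bundles $\xi$ and $\eta$ over $B$, of ranks $p+1$ and $q$, with $\ch\eta=-\ch\xi\ne0$, and there is a fibrewise embedding
\[
e:S(\xi)\times\Omega(\eta)\longrightarrow B\times S^p\times S^q.
\]
Under suitable isometries $\xi_{b_0}=\R^{p+1}$ and $\eta_{b_0}=\R^q$, the embedding over $b_0$ is the inclusion.
\end{lemma}

\begin{proof}
By Bott periodicity $\pi_{4k-1}SO(p+1)\cong\mathbb Z$, and its non-zero elements define bundles with $\ch\ne0$. Let $G$ be the space of degree one self-maps of $S^p$. The evaluation fibration gives $\pi_{4k-1}G\cong\pi_{4k-1+p}S^p$, which is finite by Serre's theorem. We may therefore choose $\xi$ with $\ch\xi\neq0$ whose clutching function is null-homotopic in $G$. A null-homotopy provides a map $f:S(\xi)\to S^p$ which is the identity over $b_0$, and we may take $f$ smooth.

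Embed $\xi$ in $B\times\R^q$, where $q>p+1$, so that $\xi_{b_0}=\R^{p+1}\subset\R^q$. Put $\eta=\R^{p+1}\oplus\xi^\perp$, so that $\xi\oplus\eta$ is trivial. For $v\in S(\xi)$ and $(a,w)\in\eta$ with $|a|<1$, define
\[
j(v;a,w)=\bigl(x,\ |f(v)+a|\,v+w-x\bigr)\in S^p\times\R^q,\qquad x=\frac{f(v)+a}{|f(v)+a|}.
\]
The sum of the two components has $\xi$-part $|f(v)+a|\,v$ and $\xi^\perp$-part $w$. From this and $x$ we recover $v$, $w$ and $a$ smoothly. Hence $j$ is a fibrewise open embedding.

Over $b_0$ we have $j(v;0,0)=(v,0)$, and the induced normal framing of $S^p\times\{0\}$ is
\[
(a,w)\longmapsto 2\langle a,v\rangle v-a+w.
\]
This is the constant map $(a,w)\mapsto -a+w$ followed by the reflection of $\R^q$ in $v^\perp$. Since $S^p$ is null-homotopic in $S^{q-1}$, the framing is homotopic to a constant one. We choose the isometry $\eta_{b_0}=\R^q$ so that this constant is the identity.

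Use stereographic projection to regard $\R^q$ as a subset of $S^q$ and, after rescaling, $\Omega(\eta)$ as a small disc bundle in $\eta$. Then $j$ restricts to an embedding of $S(\xi)\times\Omega(\eta)$ in $B\times S^p\times S^q$. Over $b_0$, this embedding and the inclusion are closed tubular neighbourhoods of the same sphere, with homotopic framings. By uniqueness of tubular neighbourhoods and isotopy extension \cite[Chapters 4 and 8]{Hi}, a diffeomorphism of $S^p\times S^q$ carries the first to the second. Compose with this diffeomorphism in every fibre to obtain $e$.
\end{proof}

\subsection{The sphere bundle and its torsion}

\begin{lemma}\label{lem:torsion}
Let $X$ be obtained from $B\times S^p\times D^{q+1}$ by attaching $D(\xi)\times D(\eta)$ along a fibrewise embedding of $S(\xi)\times D(\eta)$ in the boundary. If $n=p+q+\ell$ is odd, then $E=\p(X\times D^\ell)$ has $\tau(E)\ne0$.
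\end{lemma}

\begin{proof}
Put $\eta'=\eta\oplus\R^\ell$. Both $\xi$ and $\eta'$ have even rank. The bundle $X\times D^\ell$ is a trivial bundle with the handle $D(\xi)\times D(\eta')$ attached, so its boundary arises by surgery. That is, for some bundle $Z$,
\[
B\times S^p\times S^{q+\ell}=Z\cup\bigl(S(\xi)\times D(\eta')\bigr),\qquad
E=Z\cup\bigl(D(\xi)\times S(\eta')\bigr).
\]
Apply Theorem \ref{thm:igusa}(b) to both decompositions and subtract. By (a), (c) and (d),
\begin{align*}
\tau(E)&=\tfrac12\tau\bigl(S(\xi\oplus\R)\times S(\eta')\bigr)-\tfrac12\tau\bigl(S(\xi)\times S(\eta'\oplus\R)\bigr)\\
&=\tau(S(\eta'))-\tau(S(\xi))=-2c_k\ch\xi\ne0.\qedhere
\end{align*}
\end{proof}

\section{The fibrewise metric construction}\label{sec:metric}

\subsection{Outline}
We now construct an admissible bundle of the type in Lemma \ref{lem:torsion}. On $Y=B\times S^p\times\R^{q+1}$ we choose a metric which expands in the radial direction and contains, in the position prescribed by $e$, the product of $S(\xi)$ with a flat sector. We then extend a cylinder out of this sector and close it with a long convex cap. One formula defines the weight on both parts.

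\subsection{The metric on $S^p\times\R^{q+1}$}
Let $r$ be the radial coordinate of $\R^{q+1}$. We identify each level $r>0$ of $Y$ with $B\times S^p\times S^q$, and we identify $S(\xi)\times\Omega(\eta)$ with its image under $e$. Write $ds_\xi^2$ and $ds_\eta^2$ for the unit round metrics of $S(\xi)$ and $S(\R\oplus\eta)$, and put $h=ds_p^2+ds_q^2$.

Let $\theta$ be a smooth function of $u_0$, with values in $[0,1]$, which equals $1$ precisely when $u_0\ge-1/2$ and vanishes for $u_0\le-2/3$. Extend it by zero outside the image of $e$. Define
\[
\alpha_r=\epsilon^2\bigl(ds_p^2+\tanh^2(r/\epsilon)\,ds_q^2\bigr),\qquad
\beta_r=\theta\,(ds_\xi^2+r^2ds_\eta^2)+(1-\theta)\,r^2h.
\]
Since $\alpha_r\le\epsilon^2h$, we can fix $\epsilon>0$ so that $\alpha_r<\beta_r$ for $1\le r\le2$. Choose a smooth function $\sigma(r)$ with $\sigma=0$ for $r\le1$, with $\sigma'>0$ on $(1,2)$, and with $\sigma=1$ for $r\ge2$. Set
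\[
g=dr^2+g_r,\qquad g_r=(1-\sigma)\alpha_r+\sigma\beta_r.
\]
This is a smooth fibrewise metric on $Y$. It is a Riemannian product on each of two regions.
\begin{enumerate}
\item[(i)] On $\{r\le1\}$, it is the product of a round $S^p$ with a disc.
\item[(ii)] On $\mathcal C=\{r\ge2,\ \theta=1\}$, it is the product of $S(\xi)$ with the flat region $\{r\ge2,\ t\ge-r/2\}$ of $\R\oplus\eta$. The coordinates here are $(t,y)=(ru_0,ru_1)$, so $r^2=t^2+|y|^2$.
\end{enumerate}

For the base point we also need the standard product metric $g^*=ds_p^2+dr^2+r^2ds_q^2$ on $Y_{b_0}$, and the path $g^s=(1-s)g+sg^*$ for $0\le s\le1$. As $e$ is the inclusion over $b_0$, this path is constant on $\mathcal C_{b_0}$.

\begin{lemma}\label{lem:collar}
The level sets of $r$ are convex. For sufficiently large $K$, the weight
\[
\varphi=K\sqrt{1+r^2}
\]
satisfies $\Ric_\varphi>0$ on $\{r\le5\}$. Both statements hold for $g$ and, over $b_0$, for all the metrics $g^s$.
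\end{lemma}

\begin{proof}
The level sets of $r$ have second fundamental form $\frac12\p_rg_r$, and
\[
\p_rg_r=\sigma'(\beta_r-\alpha_r)+(1-\sigma)\p_r\alpha_r+\sigma\,\p_r\beta_r\ge0.
\]
For $\phi(r)=\sqrt{1+r^2}$ it follows that
\[
\Hess\phi=\phi''dr^2+\tfrac12\phi'\,\p_rg_r\ge0.
\]
We determine the non-zero null vectors of this form. For $r\le1$, including $r=0$, they are the vectors tangent to $S^p$. For $1<r<2$ there are none. For $r\ge2$ we have $\p_rg_r=2r(\theta\,ds_\eta^2+(1-\theta)h)$, so they occur only in $\mathcal C$, where they are tangent to $S(\xi)$. By (i) and (ii), every null vector is tangent to a round factor of dimension $p\ge2$ in a Riemannian product. Hence $\Ric>0$ on these vectors. This holds also at the edges of the two regions, by continuity of curvature.

The same conclusion holds for $g^s$. The Hessian is again non-negative. If $s<1$, a null vector for $g^s$ is null for $g$, and $g^s$ still has the product forms (i) and (ii). If $s=1$, the null vectors are tangent to the round factor of $g^*$.

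Now suppose that $\Ric+K\Hess\phi$ were non-positive on a sequence of unit vectors in $\{r\le5\}$ with $K\to\infty$. By compactness, also in $s$, a subsequence would converge to a null vector of $\Hess\phi$ with $\Ric\le0$. We have just excluded this.
\end{proof}

\subsection{The cap}
Fix $K$ as in Lemma \ref{lem:collar}. Choose a smooth convex function $\omega(t)$, not identically zero, with $\omega=0$ for $t\le4$ and $0\le\omega'\le1/K$. Let $T$ be the point at which $\omega(T)=1$. The convex hypersurface
\[
Q=\{(x,t)\in\xi\oplus\R:\ |x|^2+\omega(t)=1\}
\]
agrees with the cylinder $S(\xi)\times\R$ for $t\le4$, and closes up smoothly at the tip $(0,T)$. Its part $t\ge3$ is isomorphic to $D(\xi)$.

\begin{lemma}\label{lem:cap}
On $Q\times\eta$, the weight $\varphi=K\sqrt{1+t^2+|y|^2}$ satisfies $\Ric_\varphi>0$.
\end{lemma}

\begin{proof}
Each fibre of $Q\times\eta$ is a level set of $\frac12(|x|^2+\omega(t))$ in the Euclidean space $\xi_b\oplus\R\oplus\eta_b$. Thus
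\[
\II=\frac{|dx|^2+\frac12\omega''dt^2}{W}\ge0,\qquad
\p_\nu\varphi=\frac{\omega'\,\p_t\varphi}{2W}\le\frac1{2W}.
\]
Vectors in $\xi_b$ orthogonal to $x$ are principal directions with curvature $1/W$, so at least $p$ principal curvatures equal $1/W$. By \eqref{eq:gauss}, the Ricci eigenvalue belonging to a principal curvature $\kappa$ is $\kappa(H-\kappa)\ge(p-1)\kappa/W$. Together with \eqref{eq:hess}, this gives
\[
\Ric_\varphi\ \ge\ \frac{p-\frac32}{W}\,\II+\Hess^{\mathrm{Eucl}}\varphi.
\]
Both terms on the right are non-negative. The first is positive on tangent vectors with non-zero $x$-component. The second is positive on vectors with non-zero $(t,y)$-component.
\end{proof}

\subsection{Specifying the disc bundle}
Choose a smooth convex function $\mu(t)$ which equals $t^2$ for $t\le-1$ and vanishes for $t\ge0$. This is possible because the tangent to $t^2$ at $-1$ reaches zero at $-1/2$. Define
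\begin{align*}
X_0&=\bigl(\{r\le4\}\setminus\mathcal C\bigr)\ \cup\ \bigl(\mathcal C\cap\{\mu(t)+|y|^2\le16,\ t\le3\}\bigr)\ \subset Y,\\
X_1&=\{t\ge3,\ |y|\le4\}\ \subset Q\times\eta.
\end{align*}
The two descriptions of $X_0$ fit together smoothly. Indeed, $0\le\mu(t)\le t^2+1$, so $X_0$ contains $\{r\le3\}$. Near the edge $t=-r/2$ of $\mathcal C$ with $r\ge3$, we have $\mu(t)+|y|^2=r^2$. Note also that $r\le5$ on $X_0$.

The set $\{\mu(t)+|y|^2\le16,\ t\le3\}$ is convex and contains the origin in its interior. So, after rounding its corner, $X_0$ is identified with $B\times S^p\times D^{q+1}$ by radial rescaling. The bundle $X_1$ is a handle $D(\xi)\times D(\eta)$. Let
\[
X=X_0\cup X_1,
\]
joined along the common face $S(\xi)\times\{t=3,\ |y|\le4\}$. Near this face, both $Y$ and $Q\times\eta$ are the Riemannian product $S(\xi)\times\R\times\eta$, and the two weights are given by the same formula. Hence $X$ is a smooth bundle with a smooth fibrewise metric and weight.

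We have $\Ric_\varphi>0$ by Lemmas \ref{lem:collar} and \ref{lem:cap}. Locally, $\p X$ is a level set of $r$, or the product of $S(\xi)$ with a convex Euclidean hypersurface, or $Q\times\{|y|=4\}$. Each of these is convex. We have proved the following.

\begin{prop}\label{prop:X}
The bundle $X$ is admissible and has the form required in Lemma \ref{lem:torsion}. It has an interior observer, given by a constant point and frame in $S^p\times\{0\}\subset Y$.
\end{prop}

\subsection{The fibre over the base point}
The next lemma ensures that our homotopy classes lie in the path component of the round metric.

\begin{lemma}\label{lem:base}
The fibre $X_{b_0}$ can be deformed to a Euclidean ball through admissible pairs.
\end{lemma}

\begin{proof}
First move the metric on the part $X_0$ along the path $g^s$. This is constant on $\mathcal C_{b_0}$, and it preserves admissibility by Lemma \ref{lem:collar}. At the end of the path the fibre is the domain
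\[
\{\mu(t)+|y|^2\le16\}\subset Q_{b_0}\times\R^q.
\]
By Lemma \ref{lem:cap}, $\Ric_\varphi>0$ on the whole of the complete manifold $Q_{b_0}\times\R^q$.

Next we shrink this domain. The function $\mu(t)+|y|^2$ is convex on $Q_{b_0}\times\R^q$, since $Q$ is a cylinder where $\mu\ne0$. The function $\psi=T-t+|y|^2$ is also convex, because \eqref{eq:hess} gives $\Hess^Q(-t)=\langle\p_t,\nu\rangle\II\ge0$. The same formula shows that its only zero, the point $o=(0,T,0)$, is a non-degenerate minimum. For $\delta>0$ and $0\le s\le1$, the functions
\[
(1-s)\bigl(\mu(t)+|y|^2-16\bigr)+s(\psi-\delta)
\]
are convex, are negative at $o$, and tend to infinity at infinity uniformly in $s$. A critical point of a convex function is a minimum, so zero is a regular value of each. The domains on which they are non-positive thus form a smooth family of compact manifolds with convex boundary. This family is admissible and ends at $\{\psi\le\delta\}$.

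Finally, take Morse coordinates $w$ at $o$ in which $\psi=|w|^2$. Consider the linear path from the given metric to $|dw|^2$. For each metric on this path, $\Hess\psi=2|dw|^2$ at $o$. We choose $\delta$ so small that $\{\psi\le\delta\}$ is a coordinate ball on which $\Hess\psi>0$ for all these metrics. For large $L$, each of them is then admissible with weight $L\psi$. Move the weight linearly from $\varphi$ to $L\psi$, which is allowed because $\Ric_\varphi$ is affine in $\varphi$. Then move the metric linearly to $|dw|^2$.
\end{proof}

\subsection{Proof of the Main Theorem}
Pull back the admissible bundle $X$ of Proposition \ref{prop:X} along a smooth map $B\to B$ which is homotopic to the identity and sends a disc about $b_0$ to $b_0$. Over this disc the data are constant. Replace them by the deformation of Lemma \ref{lem:base}, run along the radii towards $b_0$ and made stationary near both ends. The bundle is unchanged up to isomorphism and is still admissible, and its fibre over $b_0$ is now a Euclidean ball.

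By Theorem \ref{thm:thick}, there is an integer $n_k$ such that for every $n=p+q+\ell>n_k$ the bundle $E=\p(X\times D^\ell)$ has a fibrewise Ricci positive metric with an ovaloid over $b_0$. The interior observer of $X$, together with a fixed point and frame of $S^{\ell-1}$, gives an observer for $E$.

If $n$ is odd, then $\tau(E)\ne0$ by Lemma \ref{lem:torsion}. The pull-back of $E$ along a map of degree $d\ne0$ has torsion $d\,\tau(E)\ne0$, so it is non-trivial. Lemma \ref{lem:reduction} now gives an element of infinite order in $\pi_{4k}(\M_{x_0}^{\Ric>0}(S^n),[ds_n^2])$. The theorem follows with $N(m)=\max_{1\le k\le m}n_k$. \hfill$\square$

\end{document}
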